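\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Sublogarithmic bounds for the ratio of directed and undirected diameters of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a connected vertex-transitive directed graph with \(n\) vertices whose underlying undirected graph has diameter \(d\).
Skresanov showed in 2023 that its directed diameter is \(O(d^2(\log n)^2)\). We improve this to \(O(d\log n/\log\log n)\).
We also prove the bound \(C_d\log\log n\), with \(C_d\) depending only on \(d\), which has the optimal order in \(n\) for every fixed \(d\ge2\).
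Both bounds hold for connected relations of homogeneous coherent configurations, and both are proved by entropy arguments.
In the opposite direction, we construct Cayley graphs in which the ratio of the two diameters is at least a constant times \(\sqrt{\log n/\log\log n}\).
\end{abstract}

\section{Introduction}

Let \(\Gamma\) be a finite connected vertex-transitive directed graph. Its \emph{directed diameter} \(\diamd(\Gamma)\) is the least \(r\) such that
every vertex can be reached from every other by following at most \(r\) edges forwards. If edges may also be followed backwards, we get the
\emph{undirected diameter} \(\diam(\Gamma)\). We study how large the first quantity can be when the second is known.
Logarithms written \(\log\) are to base \(2\), and all graphs have \(n\ge4\) vertices.

For the Cayley graph of a group \(G\), this asks how much longer words in the generators become when inverses are forbidden.
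Diameter bounds for groups are usually proved with inverses allowed, notably in work on the conjecture that Cayley graphs of nonabelian finite simple groups
have diameter \((\log|G|)^{O(1)}\)~\cite[Conjecture~1.7]{babaiSeress}. Babai~\cite[Theorem~1.4]{euler} transferred such bounds to positive words by proving that
\(\diamd(\Gamma)=O(\diam(\Gamma)^2(\log n)^3)\) for Cayley graphs. For edge-transitive graphs he obtained \(O(\diam(\Gamma)\log n)\)~\cite[Theorem~1.5]{euler}.
The best general bound that we know of in the literature is due to Skresanov.

\begin{proposition}[{\cite[Theorem~1.2]{skr}}]
Every connected vertex-transitive graph \(\Gamma\) with \(n\) vertices satisfies \(\diamd(\Gamma)=O(\diam(\Gamma)^2(\log n)^2)\).
\end{proposition}

Much more is true in the presence of commutativity. For Cayley graphs of abelian groups, and more generally for vertex-transitive graphs
that commute with their transpose, one has \(\diamd(\Gamma)=O(\diam(\Gamma)\log\log n)\)~\cite[Proposition~3.4]{skr}.
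Some dependence on \(n\) is unavoidable even there, as was deduced in~\cite[Section~5]{skr} from constructions of Haight~\cite{haight} and Ruzsa~\cite{ruzsa}.
The following question of Babai is left open in~\cite{skr}:
\medskip

\noindent
\cite[Conjecture~6.3]{euler} \emph{Is there an absolute constant \(C\) such that the ratio \(\diamd(\Gamma)/\diam(\Gamma)\) is \(O((\log n)^C)\)
for all connected vertex-transitive graphs?}
\medskip

Our main result shows that this ratio is always of smaller order than \(\log n\). It also shows that when the undirected diameter is bounded,
a doubly logarithmic bound holds without any commutativity.

\begin{theorem}\label{main}
Suppose that \(\Gamma\) is a connected vertex-transitive graph with \(n\) vertices and undirected diameter \(d\). Then
\begin{enumerate}
\item[\rm(a)] \(\displaystyle\diamd(\Gamma)=O\Bigl(\frac{d\log n}{\log\log n}\Bigr)\), with an absolute implied constant;
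\item[\rm(b)] \(\diamd(\Gamma)\le C_d\log\log n\), where \(C_d\) depends only on \(d\).
\end{enumerate}
\end{theorem}

We complement this with two lower bounds.

\begin{theorem}\label{lower}
\begin{enumerate}
\item[\rm(a)] For some \(c>0\) there are Cayley graphs \(\Gamma\) of outdegree \(3\) and arbitrarily large order \(n\) with
\[ \diamd(\Gamma)\ge c\,\diam(\Gamma)\sqrt{\frac{\log n}{\log\log n}}. \]
\item[\rm(b)] For every \(d\ge2\) there are Cayley graphs \(\Gamma\) of arbitrarily large order \(n\) with \(\diam(\Gamma)\le d\) and
\(\diamd(\Gamma)\ge\frac d5\log\log n\).
\end{enumerate}
\end{theorem}

Thus for each fixed \(d\ge2\) the correct order of growth in \(n\) is \(\log\log n\). For unrestricted \(d\) the commutative bound \(O(d\log\log n)\) is false,
and Babai's question has a positive answer with \(C=1\) and a negative one with any \(C<1/2\).
We do not determine the best exponent between these values. Also, our constant \(C_d\) is very large: it is a tower of exponentials of height \(O(d)\).

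As in~\cite{skr}, the upper bounds are proved for relations of homogeneous coherent configurations (Theorem~\ref{mainS}).
The undirected diameter enters through a random walk of length \(2d\) whose vertices are uniformly distributed and whose ends are independent.
This is a form of the path averaging of Babai and Szegedy~\cite{szegedy}, which was carried over to coherent configurations in~\cite[Proposition~2.2]{skr}.

For part~(a) we intersect directed balls with a sparse random set. If balls grow slowly, the changes of this intersection along the walk
can be described with few bits, which is incompatible with the independence of the ends. The use of common neighborhoods of a sample
is borrowed from dependent random choice~\cite{fox}.
For part~(b) we study the total correlation~\cite{watanabe} of a random sample from a ball, averaged over all sample sizes,
and show that its least possible value decays exponentially with the radius. The averaging starts from the multilinear extension of a submodular function~\cite{ccpv},
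and the pigeonhole step in Lemma~\ref{chain} is related to the pinning lemma of Montanari~\cite{montanari} and Raghavendra and Tan~\cite{rt}; see also~\cite{austin}.

Section~\ref{pre} fixes notation and constructs the random walk. Sections~\ref{growth} and~\ref{tc} contain the estimates behind parts~(a) and~(b) of Theorem~\ref{main},
which is then deduced in Section~\ref{prMain}. The examples for Theorem~\ref{lower} are in Section~\ref{neg}.

\section{Preliminaries}\label{pre}

We identify a graph on a set \(\Omega\) of size \(n\) with a relation \(a\subseteq\Omega\times\Omega\). We write \(a^*\) for its transpose, \(1_\Omega\) for the diagonal,
and \(xa\) for the set of out-neighbors of a point \(x\). Products and powers of relations refer to composition.

A \emph{scheme}, or homogeneous coherent configuration, is a pair \((\Omega,S)\) in which \(S\) is a partition of \(\Omega\times\Omega\) with three properties:
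it contains \(1_\Omega\), it is invariant under transposition, and the real matrices that are constant on each class of \(S\) form an algebra under matrix multiplication.
This is the \emph{adjacency algebra} of the scheme. Let \(S^\cup\) be the family of unions of classes. It is closed under composition and transposition,
and in each of its members all indegrees and outdegrees are equal to one number; see~\cite[Section~2.1]{ponom}.
The orbits on \(\Omega\times\Omega\) of a transitive permutation group form a scheme, so every vertex-transitive graph lies in \(S^\cup\) for some scheme.

Until the end of Section~\ref{prMain} we fix a scheme and a connected relation \(a\in S^\cup\). Loops affect neither diameter, so we assume \(1_\Omega\subseteq a\).
Then \(xa^r\) is the directed ball of radius \(r\) around \(x\). Put
\[ m=2\diam(a),\qquad h=\log n,\qquad b_r=|xa^r|,\qquad \delta_r=\log(n/b_r). \]
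Every point lies in exactly \(b_r\) of the \(n\) balls \(xa^r\). If \(b_r>n/2\), then any out-ball of radius \(r\) meets any in-ball of radius \(r\). Hence
\begin{equation}\label{half}
\delta_r<1\quad\Longrightarrow\quad\diamd(a)\le2r.
\end{equation}

By a \emph{uniform point} we mean a random variable uniformly distributed on~\(\Omega\).

\begin{lemma}\label{walk}
There are uniform points \(x_0,\dots,x_m\) such that \(x_0\) and \(x_m\) are independent, and \((x_i,x_{i+1})\) always lies in \(a\) for even \(i\) and in \(a^*\) for odd \(i\).
\end{lemma}
\begin{proof}
As \(a\cup a^*\subseteq aa^*\), any two points are joined by a walk of length \(m\) whose steps alternate in the stated way.
Pick \((x_0,x_m)\) uniformly from \(\Omega\times\Omega\), and then pick such a walk between them uniformly.

Let \(M_j\) be the adjacency matrix of \(a\) for even \(j\) and of \(a^*\) for odd \(j\). Fix \(i\), and put \(P=M_0\cdots M_{i-1}\), \(P'=M_i\cdots M_{m-1}\)
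and \(N_{yx}=1/(PP')_{xy}\). The matrices \(P,P',N\) belong to the adjacency algebra, so \(P'NP\) has constant diagonal. Since
\[ \Pr(x_i=z)=\frac1{n^2}\sum_{x,y\in\Omega}\frac{P_{xz}P'_{zy}}{(PP')_{xy}}=\frac{(P'NP)_{zz}}{n^2}, \]
the point \(x_i\) is uniform.
\end{proof}

We keep the notation \(x_0,\dots,x_m\) for this walk. Shannon entropy, measured in bits, is denoted by \(H\). We use the chain rule, the fact that conditioning
does not increase entropy, and Gibbs' inequality: \(H(X)\le\E[-\log\kappa(X)]\) for every probability distribution \(\kappa\).

\section{Growth of balls}\label{growth}

Let \(y_i\) be the tail of the edge between \(x_i\) and \(x_{i+1}\), that is, \(y_i=x_i\) for even \(i\) and \(y_i=x_{i+1}\) for odd \(i\). For all \(s\ge0\),
\begin{equation}\label{nest}
x_ia^s\subseteq y_ia^{s+1}\supseteq x_{i+1}a^s.
\end{equation}
Counting points in these inclusions gives a simple estimate, which we shall use once the balls are already very large.

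\begin{lemma}\label{finish}
For every \(r\ge0\) we have \(\diamd(a)\le2r+4m\lceil\delta_r\rceil\).
\end{lemma}
\begin{proof}
If \(b_s\le n/2\), then the independence of \(x_0\) and \(x_m\) and~\eqref{nest} give
\[ b_s/2\le\E|x_ma^s\setminus x_0a^s|\le\sum_{i<m}\E|x_{i+1}a^s\setminus x_ia^s|\le m(b_{s+1}-b_s). \]
So the ball size at least doubles every \(2m\) steps as long as it is at most \(n/2\). It therefore exceeds \(n/2\) at radius \(r+2m\lceil\delta_r\rceil\), and~\eqref{half} applies.
\end{proof}

Smaller balls grow faster. For instance, the next proposition shows that a ball with at most \(n^{0.99}\) points gains a factor \(\sqrt{\log n}\) within \(O(m)\) steps.

\begin{proposition}\label{fast}
Suppose that \(n\) exceeds a suitable absolute constant. If \(r\le R\), \(b_R\le h^{1/2}b_r\) and \(\delta_R\ge h^{2/3}\), then
\[ R-r\le4m\log(4h/\delta_R). \]
\end{proposition}
\begin{proof}
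We first choose a set \(Q\subseteq\Omega\) such that
\begin{enumerate}
\item[(i)] \(|Q|\le2n/b_r\);
\item[(ii)] \(Q\) meets \(xa^r\) for at least half of the points \(x\);
\item[(iii)] \(|Q\cap xa^R|\le h\) for all \(x\).
\end{enumerate}
Take \(\lceil n/b_r\rceil\) independent uniform points, so that (i) holds. They miss a given ball of radius \(r\) with probability at most \(1/e\),
so by Markov's inequality (ii) fails with probability at most \(2/e\). The number of them in a given ball of radius \(R\) is binomial with mean at most \(2\sqrt h\).
It reaches \(\lceil h\rceil\) with probability at most \((2e/\sqrt h)^{\lceil h\rceil}\le n^{-2}\), so (iii) fails with probability at most \(1/n\).
Hence a suitable \(Q\) exists, and we fix it.

For \(U\subseteq Q\) put \(N(U)=\{x\in\Omega\mid U\subseteq xa^R\}\). Let \(\mathcal U\) consist of the sets \(U\) with \(N(U)\ne\emptyset\).
This family is closed under taking subsets, and by (iii) its members have at most \(h\) elements. For \(U\in\mathcal U\) define
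\[ f(U)=\log\frac n{|N(U)|},\qquad \phi(U)=f(U)+|U|\log(3h). \]
Whenever \(U\subset U'\) are members of \(\mathcal U\) differing in one element, set
\[ p(U,U')=p(U',U)=2^{\phi(U)-\phi(U')}=\frac{|N(U')|}{3h|N(U)|}\le\frac1{3h}. \]
Fix \(U\in\mathcal U\). The sum of \(p(U,V)\) over the sets \(V\) obtained by deleting an element is at most \(1/3\). So is the sum over the sets obtained by adding an element, because
\[ \sum_{z\in Q}|N(U\cup\{z\})|=\sum_{x\in N(U)}|Q\cap xa^R|\le h|N(U)|. \]
There is thus a Markov chain on \(\mathcal U\) which moves from \(U\) to \(V\) with probability \(p(U,V)\) and halts with the remaining probability, which is at least \(1/3\).
Let \(\kappa(U,V)\) be the probability that it halts at \(V\) when started at \(U\).

For \(r\le s\le R\) put \(W_s(x)=Q\cap xa^s\in\mathcal U\), and let \(f_s\) and \(\phi_s\) be the averages of \(f(W_s(x))\) and \(\phi(W_s(x))\) over \(x\in\Omega\).
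Let \(r\le s<R\). By~\eqref{nest}, the chain can go from \(W_s(x_i)\) up to \(W_{s+1}(y_i)\) and then down to \(W_s(x_{i+1})\), one element at a time.
The transition probabilities telescope along each ascent and descent. Concatenating these routes and then halting, we obtain
\begin{multline*}
-\log\kappa\bigl(W_s(x_0),W_s(x_m)\bigr)\\
\le\log3+\sum_{i<m}\Bigl(2\phi(W_{s+1}(y_i))-\phi(W_s(x_i))-\phi(W_s(x_{i+1}))\Bigr).
\end{multline*}
Take expectations. Since \(x_m\) is independent of \(x_0\), Gibbs' inequality bounds the mean of the left side below by \(H(W_s(x_m))\).
This entropy is at least \(f_s\), because \(\Pr(W_s(x_m)=U)\le|N(U)|/n\). Therefore
\begin{equation}\label{code}
f_s\le\log3+2m(\phi_{s+1}-\phi_s).
\end{equation}

A nonempty \(U\) has \(|N(U)|\le b_R\). So for all \(r\le s\le R\), properties (ii) and (i) give
\[ h\ge f_s\ge\frac{\delta_R}2\ge\frac{h^{2/3}}2,\qquad \phi_s-f_s=\frac{|Q|b_s}n\log(3h)\le2\sqrt h\log(3h). \]
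For large \(n\) it follows that \(\phi_s\le2h\) and \(f_s-\log3\ge\phi_s/2\). Now~\eqref{code} yields \(\phi_{s+1}\ge(1+\frac1{4m})\phi_s\ge2^{1/(4m)}\phi_s\).
Hence \(2^{(R-r)/(4m)}\le\phi_R/\phi_r\le4h/\delta_R\).
\end{proof}

\section{Total correlation of random points}\label{tc}

Let \(z_1,\dots,z_k\) be uniform points with an arbitrary joint distribution. A \emph{cloud} is an assignment of weights \(u\in[0,\infty)^k\) to these points.
We write \(u(j)\) for the weight of \(z_j\) and \(|u|\) for the total weight. The \emph{points of \(u\)} are those of positive weight.
Let \(J(u)\) be a random set of indices containing each \(j\) independently with probability \(1-e^{-u(j)}\). Write \(z_J=(z_j)_{j\in J}\), and for \(0<\alpha\le1/2\) define
\[ c(u)=|u|h-\sum_J\Pr(J(u)=J)\,H(z_J),\qquad F(u)=\int_0^\infty\frac{c(\lambda u)}{\lambda^{2+\alpha}}\,d\lambda. \]
Thus \(c(u)\) is the expected total correlation of a list in which \(z_j\) occurs a Poisson number of times with mean \(u(j)\).
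Both \(c(u)\) and \(F(u)\) depend only on the weights and the joint distribution of the points of \(u\).

Call a function on \([0,\infty)^k\) \emph{\(\alpha\)-admissible} if it is continuously differentiable, homogeneous of degree \(1+\alpha\),
and its partial derivatives are nonnegative and nondecreasing in every variable.

\begin{lemma}\label{energy}
\begin{enumerate}
\item[\rm(i)] The function \(F\) is \(\alpha\)-admissible, and \(0\le F(u)\le2h/\alpha\) when \(|u|=1\).
\item[\rm(ii)] If the family of points of \(u\) is independent of the family of points of \(v\), then \(F(u+v)=F(u)+F(v)\).
\item[\rm(iii)] If \(|u|=1\) and all points of \(u\) always lie in \(xa^r\) for some uniform point \(x\), then
\(F(u)\ge\frac h\alpha\bigl(\frac{\delta_r}{2h}\bigr)^{1+\alpha}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Pair each set \(J\not\ni j\) with \(J\cup\{j\}\) and differentiate. As \(H(z_j\mid z_J)=0\) for \(j\in J\), this gives
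\[ \partial_jc(u)=\sum_J\Pr(J(u)=J)\bigl(h-H(z_j\mid z_J)\bigr). \]
The bracket lies in \([0,h]\), is nondecreasing in \(J\), and vanishes for \(J=\emptyset\). So \(\partial_jc\) is nondecreasing in every variable and
\(0\le\partial_jc(u)\le h\min(1,|u|)\). As \(c(0)=0\), also \(0\le c(u)\le h\min(|u|,|u|^2)\). These bounds show that the integral converges and may be differentiated
under the integral sign, with continuous derivatives. They also give \(F(u)\le h/(1-\alpha)+h/\alpha\le2h/\alpha\) for \(|u|=1\). Homogeneity follows by a change of variable, proving (i).

In (ii) the two clouds have no point in common, and \(c(\lambda u+\lambda v)=c(\lambda u)+c(\lambda v)\) because entropy is additive for independent variables.

In (iii) we have \(H(z_J)\le H(x)+\sum_{j\in J}H(z_j\mid x)\le h+|J|(h-\delta_r)\) for every possible value \(J\) of \(J(\lambda u)\).
Since \(\E|J(\lambda u)|\le\lambda\), we get \(c(\lambda u)\ge\lambda\delta_r-h\). We may assume \(\delta_r>0\).
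Then \(c(\lambda u)\ge\lambda\delta_r/2\) for \(\lambda\ge2h/\delta_r\), and integration over this range gives the claim.
\end{proof}

For any \(\alpha\)-admissible function \(F\) and nonnegative vectors \(u,v,w\), write
\begin{gather*}
D_vF(w)=\sum_jv(j)\,\partial_jF(w),\\
I(u;v\mid w)=F(u+v+w)-F(u+w)-F(v+w)+F(w),
\end{gather*}
and \(I(u;v)=I(u;v\mid0)\). The quantity \(D_vF(w)\) is linear in \(v\), and it is nondecreasing and homogeneous of degree \(\alpha\) in \(w\). Integrating along a segment gives
\begin{equation}\label{conv}
D_vF(w)\le F(v+w)-F(w)\le D_vF(v+w)
\end{equation}
and \(I(u;v\mid w)\ge0\). In particular \(F\) is superadditive. Both \(I(u;w)+I(u;v\mid w)\) and \(I(u;v)+I(u;w\mid v)\) are equal to \(I(u;v+w)\), so
\begin{equation}\label{rule}
I(u;w)\ge I(u;v)-I(u;v\mid w).
\end{equation}

The next lemma lets us pass dependence along a sequence of clouds. Informally, conditions (2) and (3) say that \(u_{i+1}\), helped by a tiny sample from \(u_i\),
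tells us almost as much about \(u_i\) as any combination of the clouds of the same weight can.

\begin{lemma}\label{chain}
For all positive integers \(m,A\) there is an integer \(K\ge4\) with the following property. Let \(\alpha=1/K\), let \(F\) be any \(\alpha\)-admissible function,
and let \(u_0,\dots,u_m\) be nonnegative vectors such that
\begin{enumerate}
\item[\rm(1)] \(F(u_i)\ge1-\alpha\) for all \(i\);
\item[\rm(2)] \(D_{u_i}F(w)\le1+A\alpha\) for all \(i\) and all convex combinations \(w\) of \(u_0,\dots,u_m\);
\item[\rm(3)] \(D_{u_i}F(u_i/K+u_{i+1})\ge1-\alpha\) for all \(i<m\).
\end{enumerate}
Then \(I(u_0;tu_m)>0\) for some \(t>0\).
\end{lemma}
\begin{proof}
Define
\[ \tau_0=1,\qquad L_i=40Am\tau_i,\qquad\tau_{i+1}=3^{L_i3^{L_i}},\qquad K=\tau_m. \]
Then \(A+\ln K\le K\). If \(w\) is a nonnegative combination of the \(u_j\) whose coefficients sum to at most \(T\), where \(1\le T\le K\), then (2) and homogeneity give
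\begin{equation}\label{up}
D_{u_i}F(w)\le(1+A\alpha)T^\alpha\le e^{\alpha(A+\ln T)}\le1+2\alpha(A+\ln T).
\end{equation}

We find by induction numbers \(t_i\in[1,\tau_i]\) with \(I(u_0;t_iu_i)\ge\alpha(1-\frac i{2m})\); the case \(i=m\) proves the lemma. We may take \(t_0=1\), since
\[ I(u_0;u_0)=(2^{1+\alpha}-2)F(u_0)\ge2\alpha(1-\alpha)\ln2\ge\alpha. \]
Suppose that \(i<m\) and \(t=t_i\) has been found, and put \(L=L_i\).

The function \(\psi(s)=D_{u_i}F(su_i+u_{i+1})\) is nondecreasing, and \(\psi(1)-\psi(1/K)\le5A\alpha\) by (3) and~\eqref{up}.
The numbers \(R_j=3^{L3^j}\), \(0\le j\le L\), are at most \(\tau_{i+1}\le K\) and satisfy \(R_{j+1}=R_j^3\). So for some \(j<L\), the number \(R=R_j\) satisfies
\[ \psi(R^{-1})-\psi(R^{-3})\le5A\alpha/L. \]
Note that \(R^3\le K\). From \(R\ge3^L\) we also get \(R\ge2t\), \(\ln R\ge A\) and \((\ln R)/R\le1/(3L)\).
Set \(t_{i+1}=R^2\) and \(w=R^2u_{i+1}\). By~\eqref{rule}, it remains to prove that \(I(u_0;tu_i\mid w)\le\alpha/(2m)\).

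We start with a cruder estimate. Let \(1/R\le s\le1\) and \(0\le s'\le R\), and let \(v,v'\in\{u_0,\dots,u_m\}\).
Superadditivity, \eqref{conv}, (1), and~\eqref{up} with \(T=R^3\) give
\begin{equation}\label{crude}
\begin{split}
I(sv;s'v'\mid w)&\le sD_vF(sv+s'v'+w)-F(sv)\\
&\le s(1+8\alpha\ln R)-(1-\alpha)s^{1+\alpha}\le10s\alpha\ln R,
\end{split}
\end{equation}
where the last step uses \(s^\alpha\ge1-\alpha\ln R\). Now put
\[ p(s)=D_{u_i}F(su_i+w),\qquad g(s)=D_{u_i}F(u_0+su_i+w)-p(s). \]
Then \(g\ge0\) and \(\int_0^sg=I(u_0;su_i\mid w)\). As \(I\) is symmetric in its first two arguments, two applications of~\eqref{crude} yield
\[ \int_0^{1/R}g\le\frac{10\alpha\ln R}R,\qquad\int_0^Rg\le10\alpha\ln R. \]
By the second inequality there is \(s^*\in[R/2,R]\) with \(g(s^*)\le20\alpha(\ln R)/R\).
Moreover \(p(s)=R^{2\alpha}\psi(s/R^2)\) and \(R^{2\alpha}\le K^{1/K}\le2\), so \(p\) increases by at most \(10A\alpha/L\) on \([1/R,R]\).
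The function \(g+p\) is nondecreasing and \(t\le s^*\). Hence \(g(s)\le g(s^*)+10A\alpha/L\) for all \(s\in[1/R,t]\), and
\[ I(u_0;tu_i\mid w)=\int_0^tg\le t\alpha\Bigl(\frac{30\ln R}R+\frac{10A}L\Bigr)\le\frac{20At\alpha}L\le\frac\alpha{2m}.\qedhere \]
\end{proof}

We return to the relation \(a\). From now on \(m=2\diam(a)\) as before, \(A=2m+10\), the integer \(K\) is given by Lemma~\ref{chain}, and \(F\) is the function of Lemma~\ref{energy} with \(\alpha=1/K\).

A \emph{rooted cloud of radius \(r\)} is a cloud of total weight \(1\) together with a uniform point \(x\), its root, such that all points of the cloud always lie in \(xa^r\).
To \emph{attach a copy} of a rooted cloud to a uniform point \(y\) means to create new random points with the same weights.
Their conditional distribution, given everything constructed so far, is that of the original points given that the root takes the value~\(y\).
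The copy with root \(y\) then has the same distribution as the original.

Let \(e_r\) be the infimum of \(F\) over all rooted clouds of radius \(r\), with any finite number of points. This is a nonincreasing function of \(r\).

\begin{proposition}\label{decay}
For all \(r\ge0\) we have \(e_{r+mK}\le(1-\alpha)e_r\).
\end{proposition}
\begin{proof}
Assume the contrary. Then there is a rooted cloud \(U_0\) of radius \(r\) with \(e_{r+mK}>(1-\alpha)F(U_0)\), and \(F(U_0)\ge e_{r+mK}>0\).
Divide \(F\) by the constant \(F(U_0)\). After this normalization \(F(U_0)=1\), and
\begin{equation}\label{min}
F(u)\ge1-\alpha\quad\text{for every rooted cloud \(u\) of radius \(r+mK\)}.
\end{equation}

We construct rooted clouds \(U_1,\dots,U_m\) such that \(U_i\) has radius \(r+iK\) and is an average of \(K^i\) clouds, each distributed as \(U_0\).
Given \(U_i\), first choose uniform points \(z,\xi_0,\dots,\xi_K\) as follows.
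\begin{itemize}
\item If \(i\) is even, let \(\xi_0,\dots,\xi_K\) be the stationary Markov chain in which consecutive pairs are distributed as \((x_i,x_{i+1})\), and put \(z=\xi_1\).
\item If \(i\) is odd, let \(z\) be uniform, and let \(\xi_0,\dots,\xi_K\) be conditionally independent given \(z\), with each \((\xi_l,z)\) distributed as \((x_i,x_{i+1})\).
\end{itemize}
In both cases the sequence \(\xi_0,\dots,\xi_K\) is stationary, the points \(\xi_1,\dots,\xi_K\) lie in \(za^K\), the pair \((\xi_0,z)\) is distributed as \((x_i,x_{i+1})\),
and \(\xi_0\) is conditionally independent of \((\xi_1,\dots,\xi_K)\) given \(z\). Attach a copy \(v_l\) of \(U_i\) to each \(\xi_l\) in turn, and let
\[ U_{i+1}=(v_1+\dots+v_K)/K,\quad\text{with root }z. \]
The sequence \(v_0,\dots,v_K\) is again stationary. We add the summands of \(U_{i+1}\) one at a time, starting from the last. By~\eqref{min}, \eqref{conv}, stationarity and monotonicity,
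\begin{equation}\label{rec}
\begin{split}
1-\alpha\le F(U_{i+1})&\le\frac1K\sum_{l=1}^KD_{v_l}F\Bigl(\frac{v_l+\dots+v_K}K\Bigr)\\
&=\frac1K\sum_{l=1}^KD_{v_0}F\Bigl(\frac{v_0+\dots+v_{K-l}}K\Bigr)\le D_{v_0}F\Bigl(\frac{v_0}K+U_{i+1}\Bigr).
\end{split}
\end{equation}

Now take the walk \(x_0,\dots,x_m\) and attach a copy \(u_i\) of \(U_i\) to each \(x_i\) in turn. We check the hypotheses of Lemma~\ref{chain}.
Condition (1) follows from~\eqref{min}. In the construction above, given \((\xi_0,z)\), the clouds \(v_0\) and \(U_{i+1}\) are independent,
and their conditional distributions depend only on \(\xi_0\) and only on \(z\), respectively.
So \((u_i,u_{i+1})\) has the same joint distribution as \((v_0,U_{i+1})\), and (3) follows from~\eqref{rec}.

For (2), let \(\mathcal V\) be the finite set of all the copies of \(U_0\) of which \(u_0,\dots,u_m\) are averages, and let \(\mathcal C\) be its convex hull.
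Every \(w\in\mathcal C\) can be written as \(w_0+\dots+w_m\), where \(w_i\) is supported on the points of \(u_i\).
If \(w_i\ne0\), then \(w_i/|w_i|\) is a rooted cloud of radius \(r+mK\) with root \(x_i\). Superadditivity, \eqref{min} and Jensen's inequality give
\[ F(w)\ge(1-\alpha)\sum_i|w_i|^{1+\alpha}\ge(1-\alpha)(m+1)^{-\alpha}\ge1-(m+1)\alpha. \]
Choose \(v\in\mathcal V\) and \(w\in\mathcal C\) to maximize \(\mu=D_vF(w)\). By linearity, \(D_{w'}F(w'')\le\mu\) for all \(w',w''\in\mathcal C\).
Since \(F(v)=1\) and \((w+2v)/3\in\mathcal C\), two applications of~\eqref{conv} show that
\begin{align*}
2\mu\le F(w+2v)-F(w)&\le F(2v)+D_wF(w+2v)-F(w)\\
&\le2^{1+\alpha}+3^\alpha\mu-1+(m+1)\alpha.
\end{align*}
Using \(2^\alpha\le1+\alpha\), \(3^\alpha\le1+2\alpha\) and \(\alpha\le1/4\), we conclude that
\[ \mu\le\frac{1+(m+3)\alpha}{1-2\alpha}\le1+(2m+10)\alpha. \]
All the \(u_i\) lie in \(\mathcal C\), so (2) holds.

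Lemma~\ref{chain} now gives \(I(u_0;tu_m)>0\) for some \(t\). But \(u_0\) and \(u_m\) were attached to the independent points \(x_0\) and \(x_m\), so they are independent.
Thus \(I(u_0;tu_m)=0\) by Lemma~\ref{energy}(ii), a contradiction.
\end{proof}

\section{Proof of the main result}\label{prMain}

Since vertex-transitive graphs are relations of schemes, the next statement contains Theorem~\ref{main}.

\begin{theorem}\label{mainS}
Suppose that \((\Omega,S)\) is a scheme on \(n\ge4\) points and that \(a\in S^\cup\) is connected, with \(\diam(a)=d\). Then
\[ \diamd(a)=O\Bigl(\frac{d\log n}{\log\log n}\Bigr)\qquad\text{and}\qquad\diamd(a)\le C_d\log\log n, \]
where the implied constant is absolute and \(C_d\) depends only on \(d\).
\end{theorem}
\begin{proof}
For the first bound we may assume that \(n\) is large, by Lemma~\ref{finish}. Put
\[ \ell=\tfrac12\log h,\qquad j_0=\lceil h^{2/3}/\ell\rceil,\qquad j_1=\lceil h/\ell\rceil, \]
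and let \(r_j\) be the least \(r\) with \(\delta_r\le j\ell\). Then \(r_{j_1}=0\). Suppose that \(j_0\le j<j_1\) and \(r_j>r_{j+1}\).
For \(r=r_{j+1}\) and \(R=r_j-1\) we have \(\delta_r\le(j+1)\ell\) and \(\delta_R>j\ell\ge h^{2/3}\), so \(b_R\le h^{1/2}b_r\). Proposition~\ref{fast} gives
\[ r_j-r_{j+1}\le1+4m\log(4j_1/j), \]
and this is also true when \(r_j=r_{j+1}\). Since \(j_1!\ge(j_1/e)^{j_1}\), summation over \(j\) yields \(r_{j_0}\le j_1+4mj_1\log(4e)\). By Lemma~\ref{finish},
\[ \diamd(a)\le2r_{j_0}+4m\lceil j_0\ell\rceil=O\Bigl(\frac{mh}{\log h}+mh^{2/3}\Bigr)=O\Bigl(\frac{d\log n}{\log\log n}\Bigr). \]

For the second bound let \(r=jmK\). Lemma~\ref{energy} and Proposition~\ref{decay} show that
\[ \Bigl(\frac{\delta_r}{2h}\Bigr)^2\le\Bigl(\frac{\delta_r}{2h}\Bigr)^{1+\alpha}\le\frac{\alpha e_r}h\le2(1-\alpha)^j\le2e^{-j/K}. \]
In other words,
\begin{equation}\label{exp}
b_{jmK}\ge n^{1-3\exp(-j/(2K))}.
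\end{equation}
For the least integer \(j>2K\ln(3h)\) we get \(\delta_r<1\). By~\eqref{half}, \(\diamd(a)\le2jmK=O(mK^2\log h)\), and \(m\) and \(K\) depend only on \(d\).
\end{proof}

For a Cayley graph, \eqref{exp} is a lower bound on the number of elements represented by positive words of bounded length. It is a noncommutative counterpart of Ruzsa's inequality
\(|kB|\ge|B-B|^{1-2^{-k}}\) for the \(k\)-fold sumset of a finite set \(B\) in an abelian group~\cite{ruzsa}, in the case where \(B-B\) is the whole group.

\section{Negative results}\label{neg}

We first prove Theorem~\ref{lower}(a). The graphs have a cyclic clock which every edge advances by one. An undirected walk can keep the clock nearly still
and add the same vector many times, whereas a directed walk has to add nearly orthogonal vectors.

We use the Rudin--Shapiro polynomials~\cite{rudin}: if \(k\) is a power of two, then there are signs \(\beta_0,\dots,\beta_{k-1}\in\{\pm1\}\) such that
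\begin{equation}\label{rs}
\Bigl|\sum_{j=0}^{k-1}\beta_j\zeta^j\Bigr|^2\le2k\quad\text{for all complex \(\zeta\) with }|\zeta|=1.
\end{equation}

\begin{proposition}\label{clock}
Let \(k=2^l\) be sufficiently large and let \(q=k^2-1\). There is a Cayley graph \(\Gamma\) of outdegree \(3\) on \(k(2q)^k\) vertices
with \(\diam(\Gamma)\le4k^2\) and \(\diamd(\Gamma)\ge k^{5/2}/3\).
\end{proposition}
\begin{proof}
The vertices are the triples \((v,\varepsilon,t)\in\Z_q^k\times\{\pm1\}^k\times\Z_k\). The coordinates of \(v\), \(\varepsilon\) and \(\beta\) are indexed by \(\Z_k\).
Three edges leave \((v,\varepsilon,t)\), and each replaces \(t\) by \(t+1\). The \emph{idle} edge does nothing else. The \emph{flip} also negates \(\varepsilon_t\).
The \emph{push} also adds \(\varepsilon_i\beta_{t-i}\) to \(v_i\) for every \(i\).

The following maps are automorphisms: translating \(v\); negating both \(v_i\) and \(\varepsilon_i\) for one fixed \(i\); and moving each coordinate \(i\) of \(v\) and \(\varepsilon\)
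to position \(i+1\) while adding \(1\) to \(t\). They generate the wreath product of the dihedral group of order \(2q\) with \(\Z_k\), which acts regularly on the vertices.
So \(\Gamma\) is a Cayley graph, and it suffices to measure distances from \(o=(0,(1,\dots,1),0)\).

Starting at \(t=0\), we can give \(\varepsilon\) any value and return to \(t=0\) in \(k\) steps, without changing \(v\). At \(t=0\), a push followed by a reversed idle edge adds
\((\varepsilon_i\beta_{-i})_i\) to \(v\) and changes nothing else. Hence for every \(\eta\in\{\pm1\}^k\) we can add \(2^j\eta\) to \(v\) in \(k+2^{j+1}\) undirected steps.
The sums \(\sum_{j<2l}\pm2^j\) are all the odd integers in \([-q,q]\), and these cover \(\Z_q\). So any value of \(v\) can be reached in \(2lk+2q\) steps.
At most \(2k\) further steps adjust \(\varepsilon\) and \(t\). Thus \(\diam(\Gamma)\le2lk+2q+2k\le4k^2\).

Next take a directed walk of length \(T\) from \(o\) to a vertex with \(v_i=(q-1)/2\) for all \(i\). Number its steps \(0,\dots,T-1\), so that step \(s\) starts at \(t\equiv s\pmod k\).
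Put \(u_s=1\) if step \(s\) is a push, and \(u_s=0\) for all other integers \(s\). For \(p\in\Z\) define the integer
\[ w_p=\sum_{j=0}^{k-1}u_{p+j}\beta_j. \]
It vanishes unless \(-k<p<T\), and Parseval's identity with~\eqref{rs} gives \(\sum_pw_p^2\le2kT\).

The sign \(\varepsilon_i\) can change only at a step \(s\equiv i\pmod k\) that is not a push. So for \(p\equiv i\pmod k\), all pushes among the steps \(p,\dots,p+k-1\)
see the same value of \(\varepsilon_i\), and together they add \(\pm w_p\) to \(v_i\). It follows that \(\sum_{p\equiv i}|w_p|\ge(q-1)/2\) for each \(i\).
Summing over \(i\) and applying the Cauchy--Schwarz inequality, we get
\[ k(q-1)/2\le\sum_p|w_p|\le\sqrt{(T+k)\cdot2kT}\le\sqrt{2k}\,(T+k). \]
Hence \(T\ge(k^2-2)\sqrt{k/8}-k\ge k^{5/2}/3\) for large \(k\).
\end{proof}

Here \(\log n/\log\log n=(2+o(1))k\) and the ratio of the diameters is at least \(\sqrt k/12\), so Theorem~\ref{lower}(a) follows.

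The second construction rests on the observation that two orderings of a set can be merged into one in which no rank is more than doubled. We carry out the merge in \(l\) small steps.

\begin{proposition}\label{merge}
For all \(l\ge1\) and \(N\ge3\), the symmetric group of degree \(N\) has a Cayley graph \(\Gamma\) with
\[ \diam(\Gamma)\le2l\qquad\text{and}\qquad\diamd(\Gamma)\ge l\ln\frac{N+2l}{1+2l}. \]
\end{proposition}
\begin{proof}
For permutations \(\sigma,\rho\) of \(\{1,\dots,N\}\), draw an edge from \(\sigma\) to \(\rho\) if \(\rho(j)\le(1+1/l)\sigma(j)+2\) for all \(j\).
This condition depends only on \(\rho\circ\sigma^{-1}\), so it defines a Cayley graph, whose loops may be discarded.
Along an edge the quantity \(\sigma(1)+2l\) is multiplied by at most \(1+1/l\le e^{1/l}\), which gives the bound on the directed diameter.

Now fix permutations \(\sigma\) and \(\tau\). Put \(\phi_0=\sigma\) and \(\phi_i(j)=\min(\sigma(j),\,l\tau(j)/i)\) for \(1\le i\le l\).
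Let \(\rho_i(j)\) be the rank of \(j\) when \(1,\dots,N\) are sorted by increasing \(\phi_i\), with ties broken in the natural order.
Then \(\rho_0=\sigma\), while \(\rho_l\) is unchanged if \(\sigma\) and \(\tau\) are interchanged. So it suffices to show that there is an edge from \(\rho_i\) to \(\rho_{i+1}\) for each \(i<l\).

Let \(M_i(s)\) count the \(j\) with \(\phi_i(j)\le s\), that is, with \(\sigma(j)\le s\) or \(\tau(j)\le is/l\). Then \(M_{i+1}(s)\le M_i(s)+s/l+1\).
Fix \(j\) and put \(s=\phi_i(j)\in[1,N]\). Every \(j'\) with \(\sigma(j')<s\) precedes \(j\) in the \(i\)-th ordering, so \(s\le\rho_i(j)\).
The function \(\phi_i\) takes each value at most twice, so \(M_i(s)\le\rho_i(j)+1\). Finally \(\phi_{i+1}(j)\le s\), and therefore
\[ \rho_{i+1}(j)\le M_{i+1}(s)\le M_i(s)+s/l+1\le(1+1/l)\rho_i(j)+2.\qedhere \]
\end{proof}

Take \(l=\lfloor d/2\rfloor\ge d/3\) and let \(N\) tend to infinity. For \(n=N!\) we have \(\log\log n=(1+o(1))\log N\), and \((\ln2)/3>1/5\). This proves Theorem~\ref{lower}(b).

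Two problems remain open. We do not know whether \(\diamd(\Gamma)=O(d\sqrt{\log n})\) holds for all connected vertex-transitive graphs; by Proposition~\ref{clock} the exponent \(1/2\) would be optimal.
Nor do we know whether \(C_d\) can be taken polynomial in \(d\). The same proposition shows that it cannot be taken linear.

\begin{thebibliography}{99}

\bibitem{austin} T.~Austin, \emph{Multi-variate correlation and mixtures of product measures}, arXiv:1809.10272.

\bibitem{euler} L.~Babai, \emph{On the diameter of Eulerian orientations of graphs}, Proc. 17th ACM--SIAM Symposium on Discrete Algorithms (2006), 822--831.

\bibitem{babaiSeress} L.~Babai, \'A.~Seress, \emph{On the diameter of permutation groups}, European J. Combin. 13 (1992), 231--243.

\bibitem{szegedy} L.~Babai, M.~Szegedy, \emph{Local expansion of symmetrical graphs}, Combin. Probab. Comput. 1 (1992), 1--11.

\bibitem{ccpv} G.~Calinescu, C.~Chekuri, M.~P\'al, J.~Vondr\'ak, \emph{Maximizing a monotone submodular function subject to a matroid constraint}, SIAM J. Comput. 40 (2011), 1740--1766.

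\bibitem{ponom} G.~Chen, I.~Ponomarenko, \emph{Coherent configurations}, Central China Normal University Press, Wuhan, 2019.

\bibitem{fox} J.~Fox, B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms 38 (2011), 68--99.

\bibitem{haight} J.~A.~Haight, \emph{Difference covers which have small \(k\)-sums for any \(k\)}, Mathematika 20 (1973), 109--118.

\bibitem{montanari} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008), 385--403.

\bibitem{rt} P.~Raghavendra, N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

\bibitem{rudin} W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

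\bibitem{skr} S.~V.~Skresanov, \emph{On directed and undirected diameters of vertex-transitive graphs}, arXiv:2312.12943.

\bibitem{watanabe} S.~Watanabe, \emph{Information theoretical analysis of multivariate correlation}, IBM J. Res. Develop. 4 (1960), 66--82.

\end{thebibliography}

\end{document}
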